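\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}[lemma]{Notation}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{\bf Frequency derivatives and convergence\\
of the Lindstedt series in configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When harmonic oscillators with Diophantine frequencies are coupled by a small
analytic force, their quasi-periodic motions persist, with the same
frequencies, provided suitable counterterms are added to the equations. Corsi,
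Gentile and Procesi proved this form of Moser's modifying terms theorem in
Cartesian coordinates, by expanding the Lindstedt series in trees and
exhibiting cancellations between pairs of self-energy clusters. In this paper
we give a short self-contained proof, which uses neither trees nor a sequence
of changes of coordinates. We regard the frequencies as complex variables. Then
the Jacobian matrix of the series truncated at order $n$, with respect to
amplitudes and frequencies, turns the equation for the next $n$ orders into a
triangular system with constant coefficients. One estimate for this system
gives convergence. The argument needs only the Bryuno condition, and it applies
also to Hamiltonian perturbations which depend on the momenta.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

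Consider $d$ harmonic oscillators coupled by a small nonlinear analytic force,
\begin{equation}\label{eq:1.1}
\ddot x_j+\om_j^2x_j+f_j(x,\e)=0,\qquad j=1,\ldots,d .
\end{equation}
For $\e=0$ every motion is quasi-periodic with frequency vector
$\om=(\om_1,\ldots,\om_d)$. The coupling shifts the frequencies by an amount
which depends on the amplitudes. Moser's modifying terms theorem \cite{M2}
suggests that the shift can be undone by adding to \eqref{eq:1.1} a
\emph{counterterm} $\eta_jx_j$, and that the power series in $\e$ for the
counterterm and for the solution (Lindstedt series) converge. That theorem is
formulated in action-angle variables, which degenerate when one of the
amplitudes vanishes. Corsi, Gentile and Procesi \cite{CGP} proved the result in
Cartesian coordinates, uniformly for small amplitudes, and without assuming
\eqref{eq:1.1} to be Hamiltonian.

Their proof follows the method begun by Eliasson \cite{E} and Gallavotti
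\cite{G}; see \cite{BG} for isochronous systems in action-angle variables. Each
coefficient is written as a sum over trees, the small divisors are sorted by
scale, and the subgraphs which make a divisor repeat are renormalised. In
Cartesian coordinates the last step is especially delicate, because a
cancellation appears only when two consecutive subgraphs are summed together.

Related results have been obtained by iterating changes of coordinates.
Eliasson, Fayad and Krikorian \cite{EFK} proved a counterterm theorem near an
elliptic equilibrium of a Hamiltonian system, and Biasco, Massetti and Procesi
\cite{BMP} proved one in infinite dimension. Stolovitch \cite{S} and, recently,
Mart\'in-Vega and Panazzolo \cite{MP} constructed invariant analytic sets for
singular holomorphic vector fields. Such proofs have to control the
transformations, their composition, and the transformed vector field modulo an
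ideal.

Here we estimate the Lindstedt series itself, one dyadic block of orders at a
time. Let $K$ be the sum of the orders less than $n$, for the $2d$ phase space
coordinates and the $d$ counterterms together. The sum $h$ of the next $n$
orders solves the equation linearised at $K$. Derivatives of $K$ are
approximate solutions of the homogeneous linearised equation. The complex
amplitudes provide only $2d$ of them, but \emph{the derivatives with respect to
the frequencies provide the remaining $d$}. Variation of constants then gives
$h$ at the cost of two small divisors. Since $h=O(\e^n)$, this cost is paid by
a slight reduction of the radius in $\e$. The frequency derivatives are
controlled by Cauchy's estimate, because the first $n$ orders have no poles
near $\om$. The symmetries of the system are needed only to show that the
formal series exists.

Each ingredient has a history. The use of the Jacobian of an approximate
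conjugacy to solve the linearised equation goes back to Moser \cite{M1}; see
Zehnder \cite{Z} for Siegel's theorem, and \cite{LGJV} for invariant tori,
where the missing solutions come from the symplectic structure. It was used to
double the number of known Lindstedt coefficients by Calleja, Celletti and de
la Llave \cite{CCL}, and to obtain Gevrey bounds on them by Bustamante and de
la Llave \cite{BL}. Frequencies varying in shrinking complex neighbourhoods are
standard in KAM theory \cite{Po}. Closest to our use of them is the normal form
of Garay and van Straten \cite{GS}, whose coefficients are rational functions
of added frequency variables. The dyadic reduction of the radius is Bryuno's
\cite{B}; see also \cite{Be}. Our contribution is to combine these ideas into
an a priori bound on the formal solution, so that there is no iteration scheme
to construct and no error term to carry from one step to the next. No result
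of the papers quoted above is used in the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the results}\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study the equations
\begin{equation}\label{eq:2.1}
\ddot x_j+\om_j^2x_j+f_j(x,\e)+\eta_jx_j=0,\qquad j=1,\ldots,d,
\end{equation}
where $f=(f_1,\ldots,f_d)$ is real analytic at $(x,\e)=(0,0)$ and has the form
\begin{equation}\label{eq:2.2}
f(x,\e)=\sum_{p=1}^{\infty}\e^pf^{(p)}(x),\qquad
f^{(p)}\ \hbox{a homogeneous polynomial of degree } p+1 .
\end{equation}
By analyticity there is $\Phi>0$ such that the moduli of the coefficients of
$f^{(p)}$ add up to at most $\Phi^p$. We write $|\nu|=|\nu_1|+\ldots+|\nu_d|$,
and we assume that $\om\in\RR^d$ satisfies the \emph{Bryuno condition}
\begin{equation}\label{eq:2.3}
\alpha_m:=\min_{\nu\in\ZZ^d,\ 0<|\nu|\le2^m}|\om\cdot\nu|>0,\qquad
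\sum_{m=0}^{\infty}2^{-m}|\log\alpha_m|<\infty .
\end{equation}
This holds if $|\om\cdot\nu|>\gamma_0|\nu|^{-\tau}$ for all $\nu\ne0$, as
assumed in \cite{CGP}. We seek quasi-periodic solutions
\begin{equation}\label{eq:2.4}
x(t)=\sum_{\nu\in\ZZ^d}{\rm e}^{\ii\nu\cdot\om t}x_\nu
\end{equation}
which for $\e=0$ reduce to
$x^{(0)}_j(t)=c_j{\rm e}^{\ii\om_jt}+c_j^*{\rm e}^{-\ii\om_jt}$, with
$c\in\CC^d$ given. As usual, holomorphy in $c$ refers to $c$ and its complex
conjugate $c^*$ as independent variables. Holomorphy of \eqref{eq:2.4} in $\e$
refers to the corresponding continuous function on $\TT^d$. Let
$\ee_1,\ldots,\ee_d$ be the standard basis of $\ZZ^d$, and set
$\Gamma(c)=\max\{|c_1|,\ldots,|c_d|,1\}$.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:2.2} and \eqref{eq:2.3}. There are a constant $\e_0>0$,
independent of $\e$ and $c$, and a unique function $\eta(\e,c)$, holomorphic
for $|\e|\Gamma(c)\le\e_0$ and real for real $\e$, with the following property.
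The equations \eqref{eq:2.1} with $\eta=\eta(\e,c)$ have a solution $x(t,\e,c)$
of the form \eqref{eq:2.4}, holomorphic for
$|\e|\Gamma(c)\,{\rm e}^{|\om|\,|{\rm Im}\,t|}\le\e_0$ and real for real
$\e,t$, such that $x_{j,\ee_j}=c_j$ and $x_{j,\nu}=O(\e)$ for
$\nu\ne\pm\ee_j$, $j=1,\ldots,d$.
\end{theorem}

This contains Theorem 1 of \cite{CGP}, which is stated for Diophantine $\om$ on
the smaller domains $|\e|\Gamma^3(c)\le\e_0$ and
$|\e|\Gamma^3(c)\,{\rm e}^{3|\om|\,|{\rm Im}\,t|}\le\e_0$.

The proof is arranged as follows. Section \ref{sec:3} introduces the norms, and
Section \ref{sec:4} constructs the formal series. In Section \ref{sec:5} we
derive the triangular system satisfied by a block of orders. In Section
\ref{sec:6} we estimate its solution and sum over the blocks.

The same argument applies to Hamiltonian perturbations which involve the
momenta. Let $F(x,y,\e)=\sum_{p\ge0}\e^pF^{(p)}(x,y)$ be real analytic at the
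origin, with $F^{(p)}$ a homogeneous polynomial of degree $p+3$, and consider
\begin{equation}\label{eq:2.5}
\dot x_j=y_j+\e\,\partial_{y_j}F,\qquad
\dot y_j=-(\om_j^2+\eta_j)\,x_j-\e\,\partial_{x_j}F,\qquad j=1,\ldots,d .
\end{equation}

\begin{theorem}\label{thm:2}
Assume \eqref{eq:2.3}. Then Theorem \ref{thm:1} holds for the system
\eqref{eq:2.5}, with a quasi-periodic solution
$(x,y)=(x^{(0)},\dot x^{(0)})+O(\e)$ normalised by $x_{j,\ee_j}=c_j$,
$j=1,\ldots,d$.
\end{theorem}

Only the construction of the formal series changes; it is given in Appendix
\ref{app:a}.

\begin{rmk}\label{rmk:2.1}
Up to the sign of $\eta$, \eqref{eq:2.5} is the system of Theorem 2 of
\cite{CGP}. In the arXiv version that statement also prescribes
$y_{j,\ee_j}=\ii\om_jc_j$. In general this holds only up to $O(\e)$: for $d=1$
and $F=\e y^4/4$, the first equation in \eqref{eq:2.5} forces
$\ii\om x_1-y_1=3\ii\om^3\e^2|c|^2c+O(\e^3)$ for the first Fourier
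coefficients.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work with independent variables $z,w,\xi\in\CC^d$. At the very end we shall
put $z_j=c_j{\rm e}^{\ii\om_jt}$, $w_j=c_j^*{\rm e}^{-\ii\om_jt}$ and
$\xi=\om$.

\begin{defi}\label{def:3.1}
A \emph{series} is a formal sum $g=\sum_{k\ge0}\e^kg^{(k)}$, where each
$g^{(k)}=\sum_{a,b}g^{(k)}_{a,b}(\xi)\,z^aw^b$ is a polynomial in $(z,w)$ whose
coefficients are rational functions of $\xi$. The word \emph{order} refers to
$\e$ and the word \emph{degree} to $(z,w)$. The \emph{momentum} of $z^aw^b$ is
$a-b$, and $[g]_\nu$ is the part of $g$ with momentum $\nu$. We write $g'$ for
the Jacobian matrix of $g$ with respect to all the variables $(z,w,\xi)$.
\end{defi}

The role of the time derivative is played by
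\[
D=\ii\sum_{j=1}^d\xi_j\,(z_j\partial_{z_j}-w_j\partial_{w_j}),\qquad
D[g]_\nu=\ii\,(\xi\cdot\nu)\,[g]_\nu .
\]
For $m\ge0$ set $\rho_m=2^{-m-3}\min\{1,\alpha_{m+2}\}$ and
$B_m=\{\xi\in\CC^d:\max_j|\xi_j-\om_j|<\rho_m\}$. Then
\begin{equation}\label{eq:3.1}
\rho_{m+1}\le\frac{\rho_m}{2},\qquad\sum_{m=0}^\infty\rho_m\le1,\qquad
\sum_{m=0}^\infty2^{-m}|\log\rho_m|<\infty .
\end{equation}
For $r>0$ define
\[
\|g\|_{m,r}=\sum_{k,a,b}r^k\sup_{\xi\in B_m}|g^{(k)}_{a,b}(\xi)| ;
\]
for vectors and matrices we add the norms of the entries. This norm is
submultiplicative, and multiplication by $z_j$ or $w_j$ preserves it. It does
not increase if we discard terms, increase $m$, or decrease $r$.

\begin{lemma}\label{lem:3.2}
(i) If $\xi\in B_m$ and $0<|\nu|\le2^{m+2}$, then $|\xi\cdot\nu|\ge\rho_m$.\\
(ii) If $g$ has degree at most $2^{m+1}$, then
$\|g\|_{m+1,r}+\|g'\|_{m+1,r}\le(2d+2)\,\rho_m^{-1}\|g\|_{m,r}$.
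\end{lemma}

\begin{proof}
(i) We have
$|\xi\cdot\nu|\ge\alpha_{m+2}-2^{m+2}\rho_m\ge\alpha_{m+2}/2\ge\rho_m$.
(ii) The derivatives in $(z,w)$ together cost a factor at most
$2^{m+1}\le\rho_m^{-1}$. By Cauchy's estimate and \eqref{eq:3.1}, each
derivative in $\xi$ costs at most $2\rho_m^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formal expansion}\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $y=\dot x$, and treat $\la_j=\om_j^2+\eta_j$ as a further coordinate, with
$\dot\la_j=0$. Then \eqref{eq:2.1} is the flow of the vector field
\[
W(x,y,\la)=\big(y_j,\ -\la_jx_j-f_j(x,\e),\ 0\big)_{j=1,\ldots,d},
\]
in which the frequencies no longer appear. We look for a series $U=(X,Y,\La)$,
with $3d$ components, such that
\begin{gather}
DU=W(U),\label{eq:4.1}\\
U^{(0)}=\big(z_j+w_j,\ \ii\xi_j(z_j-w_j),\ \xi_j^2\big)_{j=1,\ldots,d},
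\qquad [X_j^{(k)}]_{\pm\ee_j}=0\quad\hbox{for }k\ge1 .\label{eq:4.2}
\end{gather}
We call a series with $3d$ components \emph{graded} if its term of order $k$ is
homogeneous of degree $k+1$ in the first $2d$ components, and of degree $k$ in
the last $d$.

\begin{lemma}\label{lem:4.1}
There is a unique series $U$ satisfying \eqref{eq:4.1} and \eqref{eq:4.2}. It
is graded, the denominators in $U^{(k)}$ are products of factors $\xi\cdot\nu$
with $0<|\nu|\le k+2$, and $U^{(k)}$ is real when $\xi$ is real and $w=z^*$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:4.1} says that $Y=DX$, that $\La$ has momentum zero, and
that $D^2X_j+\La_jX_j+f_j(X,\e)=0$. It holds at order $0$. At order $k\ge1$ it
reads
\begin{equation}\label{eq:4.3}
(D^2+\xi_j^2)\,X_j^{(k)}+\La_j^{(k)}(z_j+w_j)=S_j,
\end{equation}
where $S_j$ is the coefficient of $\e^k$ in $-\La_jX_j-f_j(X,\e)$, computed
with the orders less than $k$ only. Suppose that at those orders $X$ and $\La$
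have the stated degrees and denominators, have real coefficients, and are
invariant under $z\leftrightarrow w$. Then $S_j$ is homogeneous of degree
$k+1$, has real coefficients, and is invariant. A monomial of momentum $\ee_j$
is $z_j$ times a monomial in $z_1w_1,\ldots,z_dw_d$. Hence invariance gives
\begin{equation}\label{eq:4.4}
[S_j]_{\ee_j}/z_j=[S_j]_{-\ee_j}/w_j ,
\end{equation}
and the unique solution of \eqref{eq:4.3} with $[X^{(k)}_j]_{\pm\ee_j}=0$ and
$D\La_j^{(k)}=0$ is
\begin{equation}\label{eq:4.5}
\La_j^{(k)}=\frac{[S_j]_{\ee_j}}{z_j},\qquad
X_j^{(k)}=-\sum_{\nu\ne\pm\ee_j}
\frac{[S_j]_\nu}{\big(\xi\cdot(\nu-\ee_j)\big)\big(\xi\cdot(\nu+\ee_j)\big)} .
\end{equation}
The divisor is even in $\nu$, and only $|\nu|\le k+1$ occurs, so the inductive
assumptions hold at order $k$. Real coefficients and invariance imply that
$X^{(k)}$, $DX^{(k)}$ and $\La^{(k)}$ are real for real $\xi$ and $w=z^*$.
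\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identities for the truncated series}\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $m\ge0$, put $n=2^m$, and define
\[
K=K_m=\sum_{k<n}\e^kU^{(k)},\qquad h=h_m=\sum_{n\le k<2n}\e^kU^{(k)},\qquad
E=W(K)-DK .
\]
By \eqref{eq:4.1} we have $E=O(\e^n)$. As $DK$ contains only orders less than
$n$, $E$ is just the part of $W(K)$ of order at least $n$.

The matrix $K'$ is square. Write $K'=P+Q$, with $P=(U^{(0)})'$ and $Q=O(\e)$.
If $v=(v^+,v^-,v^0)$ is split according to the variables $(z,w,\xi)$, then
\begin{equation}\label{eq:5.1}
Pv=\big(v_j^++v_j^-,\ \ \ii\xi_j(v_j^+-v_j^-)+\ii(z_j-w_j)\,v_j^0,\ \
2\xi_jv_j^0\big)_{j=1,\ldots,d}.
\end{equation}
Thus $P$ is invertible, and the entries of $P^{-1}$ are polynomials in $z$, $w$
and the $1/\xi_j$. Hence $K'$ has the formal inverse
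\begin{equation}\label{eq:5.2}
(K')^{-1}=\sum_{l=0}^\infty(-P^{-1}Q)^lP^{-1}.
\end{equation}

\begin{lemma}\label{lem:5.1}
Let $v$ and $s$ be the parts of order less than $2n$ of $(K')^{-1}h$ and
$(K')^{-1}E$, respectively. Then $v$ has degree at most $2n$, and for
$j=1,\ldots,d$
\begin{equation}\label{eq:5.3}
Dv_j^0=s_j^0,\qquad
(D-\ii\xi_j)\,v_j^+=s_j^++\ii z_jv_j^0,\qquad
(D+\ii\xi_j)\,v_j^-=s_j^--\ii w_jv_j^0 .
\end{equation}
\end{lemma}

\begin{proof}
The derivatives in $z$ and $w$ lower the degree by one, and those in $\xi$
preserve it. Therefore $P$ and $Q$ map graded series to graded series, and so
does $P^{-1}$ by \eqref{eq:5.1}. By \eqref{eq:5.2}, $v$ is graded, which gives
the bound on the degree.

Write $\equiv$ for equality modulo $\e^{2n}$, and $\partial W$ for the Jacobian
of $W$ in $(x,y,\la)$. Since $U\equiv K+h$ and $h=O(\e^n)$, equation
\eqref{eq:4.1} gives
\[
Dh-\partial W(K)\,h\equiv E .
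\]
The operator $D$ is the derivative along the vector field
$\Delta=(\ii\xi_jz_j,-\ii\xi_jw_j,0)_{j=1,\ldots,d}$, so that
$W(K)=K'\Delta+E$. Differentiating this with respect to $(z,w,\xi)$ we get
\begin{equation}\label{eq:5.4}
\partial W(K)\,K'=D(K')+K'\Delta'+E' .
\end{equation}
Substitute $h\equiv K'v$ and use \eqref{eq:5.4}. The terms $D(K')v$ cancel,
leaving
\[
K'(Dv-\Delta'v)-E'v\equiv E .
\]
Both $E'$ and $v$ are $O(\e^n)$, so $E'v\equiv0$. Hence $Dv-\Delta'v=s$, which
is \eqref{eq:5.3}.
\end{proof}

\begin{rmk}\label{rmk:5.2}
The identity \eqref{eq:5.4} takes the place of the cancellations of
\cite{CGP}. It holds because $W$ does not depend on $(z,w,\xi)$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds and convergence}\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The norms $\|U^{(0)}\|_{0,r}+1$, $\|P\|_{0,r}$ and $\|P^{-1}\|_{0,r}$ are finite
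and independent of $r$. Let $M$ be the largest of them, and set
$\delta=1/(2M)\le1/2$ and $r_0=1/(2\Phi M)$.

\begin{lemma}\label{lem:6.1}
There is a constant $C\ge1$ such that, for all $m\ge0$ and $r\le r_0$, the bound
\begin{equation}\label{eq:6.1}
\|K_m-U^{(0)}\|_{m,r}+\|K_m'-P\|_{m,r}\le\delta
\end{equation}
implies $\|h_m\|_{m,r}\le C\rho_m^{-2}$.
\end{lemma}

\begin{proof}
We drop the indices $m$ and $r$.

1. By \eqref{eq:6.1} and \eqref{eq:5.2} we have $\|K\|\le M$, $\|K'\|\le2M$ and
$\|(K')^{-1}\|\le2M$. Moreover
\[
\|E\|\le\|W(K)\|\le M+M^2+\sum_{p\ge1}(r\Phi)^pM^{p+1}\le3M^2 ,
\]
so that $\|s\|\le6M^3$. By Lemmas \ref{lem:4.1} and \ref{lem:3.2}(i), $\|h\|$
is finite, and hence so is $\|v\|$.

2. The momenta in $v$ satisfy $|\nu|\le2n$. So Lemma \ref{lem:3.2}(i) applies
to all the divisors $\xi\cdot\nu$ and $\xi\cdot(\nu\mp\ee_j)$ in \eqref{eq:5.3}
which are not identically zero. The first equation in \eqref{eq:5.3} determines
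$[v_j^0]_\nu$ for $\nu\ne0$. The part of momentum $\ee_j$ of the second gives
$z_j[v_j^0]_0=\ii\,[s_j^+]_{\ee_j}$. Thus $\|v^0\|\le\rho^{-1}\|s\|$. Write
$v=\bar v+\tilde v$, where
$\bar v=([v_j^+]_{\ee_j},[v_j^-]_{-\ee_j},0)_{j=1,\ldots,d}$. The last two
equations in \eqref{eq:5.3} give
\[
\|\tilde v\|\le\|v^0\|+\rho^{-1}\big(\|s\|+2\|v^0\|\big)\le4\rho^{-2}\|s\| .
\]

3. The remaining part $\bar v$ is fixed by the normalisation. By
\eqref{eq:5.1}, the $X_j$-component of $h$ equals $v_j^++v_j^-+(Qv)_j$ modulo
$\e^{2n}$. By \eqref{eq:4.2} it has no terms of momentum $\pm\ee_j$. Hence
\begin{equation}\label{eq:6.2}
[v_j^\pm]_{\pm\ee_j}\equiv-[v_j^\mp]_{\pm\ee_j}-[(Qv)_j]_{\pm\ee_j}.
\end{equation}
The first term on the right is part of $\tilde v$, so
$\|\bar v\|\le\|\tilde v\|+\delta\|v\|$. Since $\delta\le1/2$, this yields
$\|v\|\le4\|\tilde v\|\le16\rho^{-2}\|s\|$. Finally $\|h\|\le2M\|v\|$, and we
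can take $C=192M^4$.
\end{proof}

\begin{lemma}\label{lem:6.2}
There is $r_*\in(0,r_0]$ such that
$\sum_{k,a,b}r_*^k\,|U^{(k)}_{a,b}(\om)|\le M$.
\end{lemma}

\begin{proof}
Set $\kappa=\delta/((2d+2)C)$ and $r_{m+1}=r_m(\kappa\rho_m^4)^{1/2^m}$. By
\eqref{eq:3.1}, the sequence $r_m$ decreases to a limit $r_*>0$. We prove by
induction that \eqref{eq:6.1} holds with $r=r_m$.

For $m=0$ the left-hand side is zero. Suppose that the bound holds for all
indices $l\le m$. Since $h_l=O(\e^{2^l})$, Lemma \ref{lem:6.1} gives
\[
\|h_l\|_{l,r_{l+1}}\le(r_{l+1}/r_l)^{2^l}\,\|h_l\|_{l,r_l}\le C\kappa\rho_l^2 .
\]
As $h_l$ has degree at most $2^{l+1}$, Lemma \ref{lem:3.2}(ii) then gives
\[
\|h_l\|_{m+1,r_{m+1}}+\|h_l'\|_{m+1,r_{m+1}}\le(2d+2)\,C\kappa\rho_l
=\delta\rho_l .
\]
Now $K_{m+1}-U^{(0)}=h_0+\ldots+h_m$ and $\sum_l\rho_l\le1$, so the bound holds
for $m+1$. In particular $\|K_m\|_{m,r_*}\le M$ for all $m$, and $\om$ belongs
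to every $B_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $\xi=\om$ and $R=\max_j\{1,|z_j|,|w_j|\}$. Since $U$ is graded, Lemma
\ref{lem:6.2} shows that it converges absolutely and locally uniformly for
$|\e|R<r_*$, with $|X|\le MR$. There $|\e|\Phi MR\le1/2$, so the expansion of
$f(X,\e)$ converges absolutely too, and \eqref{eq:4.1} is an identity between
holomorphic functions. Take $\e_0=r_*/2$ and substitute
$z_j=c_j{\rm e}^{\ii\om_jt}$, $w_j=c_j^*{\rm e}^{-\ii\om_jt}$. Then
$R\le\Gamma(c)\,{\rm e}^{|\om|\,|{\rm Im}\,t|}$, the operator $D$ becomes
$d/dt$, and $\La$ does not depend on $t$. Therefore $x=X$ and
$\eta_j=\La_j-\om_j^2$ solve \eqref{eq:2.1} and are holomorphic on the stated
domains. The conditions on the Fourier coefficients follow from \eqref{eq:4.2},
and reality follows from Lemma \ref{lem:4.1}.

To prove uniqueness, take two pairs $(x,\eta)$ as in the statement, and fix $c$
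with all $c_j\ne0$. Both pairs have $x_{j,\ee_j}=c_j$ and, by reality,
$x_{j,-\ee_j}=c_j^*$. At $\e=0$ both have $x=x^{(0)}$, and hence $\eta=0$. If
their Taylor coefficients in $\e$ agree at all orders less than $k$, the
differences $(u,\mu)$ at order $k$ satisfy
\[
\big(\om_j^2-(\om\cdot\nu)^2\big)\,u_{j,\nu}+\mu_j\,x^{(0)}_{j,\nu}=0,\qquad
u_{j,\pm\ee_j}=0 .
\]
Taking $\nu=\ee_j$ we get $\mu_j=0$, and then $u=0$ because $\om$ is
nonresonant. So the two pairs coincide. By continuity the counterterms coincide
also when some $c_j$ vanishes.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbations involving the momenta}\label{app:a}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the system \eqref{eq:2.5} we take
\[
W=(\partial_yH,-\partial_xH,0),\qquad
H(x,y,\la)=\frac12\sum_{j=1}^d(y_j^2+\la_jx_j^2)+\e F(x,y,\e).
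\]
The nonlinear term $\e(\partial_yF,-\partial_xF)$ has the form \eqref{eq:2.2} in
the variables $(x,y)$. So the bound on $\|W(K)\|$ in Lemma \ref{lem:6.1} still
holds, with a suitable $\Phi$. Apart from that bound, Sections \ref{sec:5} and
\ref{sec:6} use only Lemma \ref{lem:4.1}; in the proof of uniqueness, the
difference of the momenta at order $k$ is $\dot u$, and $u$ satisfies the same
equation as before. Thus Theorem \ref{thm:2} follows from the next lemma, in
which the classical averaging argument of Poincar\'e \cite{P} replaces the
symmetry $z\leftrightarrow w$.

\begin{lemma}\label{lem:a.1}
Lemma \ref{lem:4.1} holds for $W=(\partial_yH,-\partial_xH,0)$.
\end{lemma}

\begin{proof}
Let $K=(X,Y,\La)$ be the sum of the orders less than $k$, already constructed.
Write $W(K)-DK=(E^x,E^y,0)$, with $E^x=\e^kA+O(\e^{k+1})$ and
$E^y=\e^kG+O(\e^{k+1})$. Both $A$ and $G$ are homogeneous of degree $k+1$. At
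order $k$, \eqref{eq:4.1} amounts to $D\La^{(k)}=0$, $Y^{(k)}=DX^{(k)}-A$, and
\eqref{eq:4.3} with $S_j=G_j+DA_j$. So we only need \eqref{eq:4.4} in order to
continue by \eqref{eq:4.5}.

The derivation $J_j=z_j\partial_{z_j}-w_j\partial_{w_j}$ commutes with $D$ and
annihilates $\La$. Hence
\begin{equation}\label{eq:a.1}
E^x\cdot J_jY-E^y\cdot J_jX=J_j\big(H(K)-Y\cdot DX\big)+D\big(Y\cdot J_jX\big).
\end{equation}
The right-hand side has no terms of momentum zero. At order $k$ this gives
\[
0=\big[\ii\xi_j(z_j+w_j)A_j-(z_j-w_j)G_j\big]_0
=w_j[S_j]_{\ee_j}-z_j[S_j]_{-\ee_j},
\]
which is \eqref{eq:4.4}. Existence, uniqueness, degrees and denominators now
follow from \eqref{eq:4.5}. Finally, conjugate all numerical coefficients and
exchange $z$ with $w$. This operation commutes with $D$ and $W$, and it
preserves \eqref{eq:4.2}. By uniqueness it fixes $U$, which gives reality.
\end{proof}

\begin{rmk}\label{rmk:a.2}
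In Appendix A of \cite{CGP} the counterterm is added in complex coordinates,
that is, $\dot u_j^\pm=\pm\ii\,(\la_ju_j^\pm+\e\,\partial_{u_j^\mp}F)$ with
$\la=\om+\eta$, and the normalisation is $u^+_{j,\ee_j}=c_j$. For this variant
take $U=(U^+,U^-,\La)$ with $U^{(0)}=(z,w,\xi)$ and
$[U_j^{\pm(k)}]_{\pm\ee_j}=0$ for $k\ge1$. The solvability condition at order
$k$ is $w_j[A_j]_{\ee_j}+z_j[G_j]_{-\ee_j}=0$. It follows from \eqref{eq:a.1},
with $(X,Y)=(U^+,U^-)$ and $H=\ii\sum_j\la_ju_j^+u_j^-+\ii\e F$. The estimates
are the same, except that $P$ is the identity and the first term on the right
of \eqref{eq:6.2} is absent.
\end{rmk}

\end{document}
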